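\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Theta Lifting and Cohomology Growth in Arbitrary Congruence Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the multiplicity of a cohomological representation of an even orthogonal, symplectic or unitary group among the theta lifts of level $K$, for an arbitrary congruence subgroup $K$. The exponent is the one which Cossutta and Marshall showed to be attained in principal $p$-adic towers. We need no assumption on the shape of $K$ or on the primes dividing its level, and the dual pair need not be in the stable range. The proof reduces the problem to a Fourier restriction theorem for $p$-adic matrices of low rank. We give applications to singular Siegel modular forms and to the Betti numbers of hyperbolic manifolds.
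\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of cohomological automorphic forms that the theta lift produces on a congruence cover of an arithmetic manifold. Cossutta and Marshall \cite{CM}, sharpening \cite{Co}, found the order of growth of this number along a tower of principal congruence covers at a single prime. We shall prove that their exponent, once it is written in terms of the degree of the cover, bounds the multiplicity on every congruence cover.

Let $F$ be a totally real field with ring of adeles $\A$. In case 1 we put $E=F$, and in case 2 we let $E$ be a totally imaginary quadratic extension of $F$. Fix a nondegenerate $\eta$-Hermitian space $V$ over $E$ of dimension $n$, where $\eta=\pm1$, and let $G$ be its isometry group. Fix also an integer $1\le n'<n$. The letter $V'$ will range over the nondegenerate $-\eta$-Hermitian spaces of dimension $n'$, with isometry group $G'$, and $W=V\otimes_EV'$ is the associated symplectic space. As in \cite{CM}, we take $n$ and $n'$ to be even in case 1. Put
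\[
\alpha=\frac{\dim_FW}{2\dim G}=\begin{cases} n'/(n-\eta), & \text{case 1},\\ n'/n, & \text{case 2}.\end{cases}
\]

Choose an $\OO_E$-lattice $L\subset V$, and let $K(1)=\prod_vK_v(1)$ be its stabiliser in $G(\A_f)$. If $K\subset K(1)$ is an open subgroup, let $R(K)$ be the product of the norms $q_v$ of the finite places at which $K$ does not contain $K_v(1)$. We do not assume that $K$ is a product of local groups. Let $L^2_\theta\subset L^2(G(F)\backslash G(\A))$ be the closed span of the square integrable theta lifts of cuspidal representations of all the groups $G'$. For an irreducible unitary representation $\pi$ of $G(\R)=G(F\otimes\R)$, we write $m_\theta(\pi,K)$ for the multiplicity of $\pi$ in $(L^2_\theta)^K$. We call $\pi$ cohomological if it has the infinitesimal character of a finite dimensional algebraic representation. Our main result is the following.

\begin{theorem}\label{main}
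Let $\pi$ be cohomological. For every open subgroup $K\subset K(1)$ we have
\begin{align}
m_\theta(\pi,K)&\ll_\epsilon R(K)^\epsilon\,[K(1):K]^{\alpha},\label{main1}\\
m_\theta(\pi,K)&\ll_\epsilon [K(1):K]^{\alpha+\epsilon}.\label{main2}
\end{align}
The implied constants are independent of $K$.
\end{theorem}

If the level of $K$ involves only a fixed finite set of primes, then (\ref{main1}) has no $\epsilon$. For the principal congruence subgroup of any level $\mathfrak n\subset\OO_F$ it gives
\[
m_\theta(\pi,K(\mathfrak n))\ll_\epsilon R(K(\mathfrak n))^\epsilon\,N\mathfrak n^{nn'[E:F]/2}.
\]
The upper bound of \cite[Theorem 1]{CM} is the case $\mathfrak n=\mathfrak c\mathfrak p^k$ with $\mathfrak c$ and $\mathfrak p$ fixed. There $\mathfrak p$ is odd, inert and unramified, $\pi$ is the lift of a discrete series, and $(G,G')$ is in the stable range, which roughly means $n>2n'$. (The count in \cite{CM} also allows twists by characters of the determinant and then restricts to determinant one. It is reduced there to the untwisted count.) The lower bound of \cite{CM} shows that $\alpha$ cannot be lowered in the stable range.

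For unitary groups, Marshall and Shin \cite{MS} and Dalal and Gerbelli-Gauthier \cite{DG} have used the endoscopic classification to bound, and in many cases evaluate, the full multiplicity of $\pi$. Their results concern principal congruence subgroups at split primes. For arbitrary congruence subgroups, a saving of a small power over the trivial bound is proved in \cite{ABB}.

\begin{remark}
Three questions are left open. We do not treat orthogonal groups in an odd number of variables, where $\det(g-1)$ vanishes on the identity component and the method of section \ref{restriction} breaks down. In case 2 the index is taken in $U(V)$, and we do not prove the analogue of (\ref{main2}) for subgroups of $SU(V)$, whose exponent should be $nn'/(n^2-1)$. Finally, we prove no lower bound outside the stable range.
\end{remark}

\subsection{The Conjecture of Sarnak and Xue}

When $\pi$ is the lift of a discrete series, the conjecture of \cite{SX} predicts the exponent $n'/(n-2)$, $n'/n$ or $n'/(n-1)$ according as $G$ is orthogonal, symplectic or unitary; see \cite[section 1.1]{CM}. Each of these is larger than $\alpha$. Theorem \ref{main} therefore goes beyond the conjecture whenever the theta lift is known to be surjective. We record two such cases.

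The first rests on the theorem of Howe and Li \cite{H2,Li} that singular automorphic forms are theta lifts, and is unconditional.

\begin{cor}\label{siegel}
Let $\pi$ be a cohomological representation of $Sp_{2g}(\R)$ which is a theta lift from the compact group $O(n')$, with $n'<g$ even. For every subgroup $\Gamma\subset Sp_{2g}(\Z)$ of finite index, the multiplicity of $\pi$ in $L^2(\Gamma\backslash Sp_{2g}(\R))$ is
\[
\ll_\epsilon [Sp_{2g}(\Z):\Gamma]^{n'/(2g+1)+\epsilon}.
\]
\end{cor}

The second rests on the work of Bergeron, Millson and Moeglin \cite{BMM}, and inherits its dependence on Arthur's endoscopic classification.

\begin{cor}\label{hyp}
Let $d$ be odd, and let $V$ be an anisotropic quadratic space which has signature $(d,1)$ at one real place and is definite at the others. Let $\Gamma(1)\subset SO_0(d,1)$ be the lattice stabilising $L$. If $0<i<d/3$, then every congruence subgroup $\Gamma\subset\Gamma(1)$ satisfies
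\[
\dim H^i(\Gamma,\C)\ll_\epsilon[\Gamma(1):\Gamma]^{2i/d+\epsilon}.
\]
\end{cor}

This was proved in \cite{CM,BMM} for principal towers at one prime.

The proof of Theorem \ref{main} has three steps. We first generate the Weil representation by spaces of new vectors attached to lattices in $V'$, and apply the trivial multiplicity bound on $G'$ to each of them. This is close in spirit to the use of the lattice model in \cite{MVW,Co,CM}, and the definition of a new vector is modelled on the one for vector valued modular forms \cite{Br}. We then show, by an argument of Cotlar--Stein type, that these spaces are almost orthogonal. This bounds their total size by the $L^2$ norm of a Fourier transform on the variety of matrices of rank $n'$. We estimate that norm by complex interpolation, following the method of Stein and Strichartz \cite{St,Str} for quadrics. Only the volume of $K$ enters the last step.

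Section \ref{review} collects what we need about the theta lift. Section \ref{reduction} reduces the theorem and its corollaries to a local inequality, which is proved in sections \ref{new} and \ref{restriction}.

\section{Review of the Theta Lift}\label{review}

\subsection{The Local and Global Lifts}

In case 2 we rescale the forms so that $V'$ is Hermitian. Let $\psi$ be the standard character of $\A/F$. We use Kudla's splitting \cite{K2}, with fixed splitting characters in case 2, to regard the Weil representation $\omega=\otimes_v\omega_v$ as a representation of $G(\A)\times G'(\A)$.

If $\tau$ is an irreducible representation of $G'(F_v)$, then $(\omega_v\otimes\tau)_{G'(F_v)}$ is zero or has a unique irreducible quotient $\theta(\tau)$, and a nonzero $\theta(\tau)$ determines $\tau$ \cite{H4,Wa,Mi,GT}. If the global lift of an irreducible cuspidal representation $\pi'$ is nonzero and square integrable, it is isomorphic to $\otimes_v\theta(\pi'_v)$ \cite[Corollary 7.1.3]{KR2}.

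Let $S_0$ be a finite set of finite places containing those of residue characteristic at most $5$, those above primes ramified in $E/\Q$, and those where $L$ is not self dual or a fixed splitting character ramifies. We shall enlarge it finitely many times. The finite places outside $S_0$ are called \emph{good}. The letter $C$ denotes a constant which is independent of $v$, $V'$ and $K$. There are finitely many spaces $V'_v$ at each place, so a local estimate is uniform as soon as it is uniform over the good places.

\subsection{The Good Places}

Let $K_v^+$ be the intersection of $K_v(1)$ with the image of $\mathrm{Spin}(V_v)$, $Sp(V_v)$ or $SU(V_v)$, and put $K^+=\prod_vK_v^+$.

\begin{lemma}\label{good}
Let $v$ be good and let $\tau$ be an irreducible representation of $G'(F_v)$. Then $\theta(\tau)^{K_v^+}=\theta(\tau)^{K_v(1)}$. If this space is nonzero, then it has dimension one, $V'_v$ contains a self dual lattice, and $\tau$ has a nonzero vector fixed by the stabiliser $K'_v$ of that lattice.
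\end{lemma}

\begin{proof}
The dimension is at most one because the spherical Hecke algebra is commutative. Once $V'_v$ is known to contain a self dual lattice, the assertion about $\tau$ is \cite[Theorem 7.1]{H1}.

Suppose that $G$ is orthogonal, or that $v$ splits in $E$. Then $V'_v$ has a self dual lattice, and $\omega_v$ is realised on $\Ss(V_v^{n'/2})$ or $\Ss(M_{n\times n'}(F_v))$ with $K_v(1)$ acting linearly. It suffices to see that the stabiliser of every point surjects onto $K_v(1)/K_v^+$. In the split case this is clear from $n'<n$. In the orthogonal case, the vectors of $L_v$ orthogonal to the point form a primitive sublattice of rank at least $n/2+1$. The radical of its reduction has dimension at most $n/2-1$, so it contains a self dual plane. The reflections in the unit vectors of this plane realise all values of the determinant and spinor norm on $K_v(1)$.

In the remaining cases we use Kudla's theorem \cite{K1}, \cite[chapter 3]{MVW}. It says that the cuspidal support of $\theta(\tau)$ arises from that of $\tau$ by lifting the classical factor, and adding or deleting unramified twists of the splitting character of $G$. Suppose that a twist of $\theta(\tau)$ by a character $\xi\circ\det$ is spherical, with $\xi=1$ if $G$ is symplectic. The cuspidal support of $\theta(\tau)$ is then a character of a minimal Levi subgroup. Since $n'<n$, at least one character must have been added, unless $G$ is unitary and $V'_v$ is split of even dimension $n-1$. In the latter case either a character is added or the factor $U(1)$ of the Levi subgroup acts trivially. It follows that $\xi=1$ if $G$ is unitary, and that the discriminant character of $V'_v$ is unramified if $G$ is symplectic.

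There are now two Witt towers which could contain $V'_v$, and one of them consists of spaces with self dual lattices. By the unramified correspondence \cite{H1,Ra}, a spherical representation occurs in that tower by dimension $n+2$ if $G$ is symplectic, and by dimension $n+1$ if $G$ is unitary. The two first occurrences add up to $2n+4$ and $2n+2$ respectively \cite{SZ}. A spherical representation therefore does not occur in the other tower in dimension $n'<n$.
\end{proof}

\section{Reduction to Local Representation Theory}\label{reduction}

\subsection{Notation and Measures}\label{measures}

Let $B$ be $F$, $E$ or $M_2(F)$, with its standard involution, according as $V'$ is orthogonal, Hermitian or symplectic. Put $e=\dim_FB$, and let $\HH_m$ be the space of Hermitian $m\times m$ matrices over $B$. When $e=4$ we identify $\HH_m$ with the alternating matrices of size $2m$. Let $\Delta$ be the determinant if $e\le2$ and the Pfaffian if $e=4$. Put $(r,r')=(n,n')$ if $e\le2$ and $(r,r')=(n/2,n'/2)$ if $e=4$. Define
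\[
s=\frac{er'}2,\qquad \kappa=1+\frac{e(r-r'-1)}2,\qquad \frac2p=2-\alpha,
\]
and note that $\alpha=s/(s+\kappa)$. A basis of $V$, which we may assume to span $L_v$ at good places, identifies $W$ with $V'^n$. The Gram matrix is then a map $\mu:W\to\HH_r$.

Over a completion $F_v$ we give $W$, $V'$ and $\HH_m$ their self dual measures, using on $\HH_m$ the pairing
\[
\langle X,Y\rangle=\sum_iX_{ii}Y_{ii}+\sum_{i<j}\big(X_{ij}\overline{Y_{ij}}+Y_{ij}\overline{X_{ij}}\big).
\]
The bases $w'\in V'^{n'}$ with a given Gram matrix $A\in\HH_{r'}$ form a free $G'$-orbit. We normalise the Haar measure on $G'(F_v)$ by
\begin{equation}\label{haar}
dw'=|\Delta(A)|^{e/2-1}\,dh\,dA.
\end{equation}
This is legitimate because the two sides transform in the same way under change of basis. Write a generic $X\in\HH_r$ as
\[
X=\begin{pmatrix}A&D\\ D^*&Z+D^*A^{-1}D\end{pmatrix},\qquad A\in\HH_{r'},\quad Z\in\HH_{r-r'},
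\]
and define a measure on the locus $Z=0$ by $d\nu=|\Delta(A)|^{-\kappa}\,dA\,dD$. If $w=(w',w'')\in W$, then $D$ is a linear function of $w''$, and $dD=|\Delta(A)|^{e(r-r')/2}dw''$. Hence
\begin{equation}\label{quot}
\int_{G'\backslash W}\Phi(\mu(w))\,dw=c_v\int_{\mu(W)}\Phi\,d\nu,
\end{equation}
where $c_v$ depends only on $v$ and is $1$ at good places.

\subsection{New Vectors}

In this subsection all objects are local at a finite place $v$. Let $\rho$ be the action of the Heisenberg group on $\omega$, so that $\rho(w)\rho(w')=\psi(\tfrac12\langle w,w'\rangle)\rho(w+w')$. For an $\OO_E$-lattice $N\subset V'$, put
\[
N^\vee=\{y\in V':\psi(\tfrac12\langle L\otimes y,L\otimes N\rangle)=1\}.
\]
This is the dual of $N$ with respect to a fixed fractional ideal, which is $\OO_E$ at good places. Let $\NN$ be the set of lattices with $N\subset N^\vee$, and let $K'_N\subset G'$ be the stabiliser of $N$.

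If $N\in\NN$, then $\rho$ restricts to a representation of $L\otimes N$, whose space of invariants $\omega_N$ is finite dimensional. Let $\omega_N^{\rm new}$ be the orthogonal complement in $\omega_N$ of the spaces $\omega_M$ with $N\subsetneq M\in\NN$. Let $Q_N$ and $P_N$ be the orthogonal projections onto $\omega_N$ and $\omega_N^{\rm new}$. They commute with $K_v(1)$, and $h\omega_N^{\rm new}=\omega_{hN}^{\rm new}$ for $h\in G'$. Every smooth vector lies in some $\omega_N$, and each $N$ is contained in only finitely many members of $\NN$. Therefore
\begin{equation}\label{span}
\omega=\sum_{N\in\NN}\omega_N^{\rm new}.
\end{equation}

We give $K_v(1)$ its Haar probability measure. The local inequality behind Theorem \ref{main} is the following.

\begin{prop}\label{local}
For every finite place $v$, every $V'_v$ and every $f\in C^\infty(K_v(1))$, we have
\[
\sum_{N\in G'\backslash\NN}\frac{\|P_N\omega(f)\|_{\rm HS}^2}{\vol(K'_N)}\le C\|f\|_p^2.
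\]
\end{prop}

\subsection{The Trivial Bound on $G'$}

There are finitely many possibilities for $V'\otimes\R$. For each of them, at most one irreducible unitary representation $\sigma$ of $G'(\R)$ lifts to $\pi$. We fix such a pair $(V'\otimes\R,\sigma)$.

The infinitesimal character of $\pi$ is obtained from that of $\sigma$ by appending a fixed string, and shifting by the splitting characters in case 2 \cite{Pr}. It follows that $\sigma$ also has the infinitesimal character of an algebraic representation. If $G$ is symplectic, it follows too that no coordinate of this character vanishes, which excludes a factor $O(1,1)$ in $G'(\R)$. Thus $G'(\R)^\circ$ has compact centre. Let $K'_\infty$ be a maximal compact subgroup of $G'(\R)^\circ$. By \cite{SR,VZ}, there is an algebraic representation $M$ with $H^*(\mathfrak g',K'_\infty;\sigma\otimes M)\ne0$.

For each global $V'$ with the given Archimedean component, write the $\sigma$-isotypic space of cusp forms on $G'$ as $\sigma\otimes\Pi$. The next lemma is the cohomological argument of \cite[section 4]{CM}, made uniform in $V'$ and in the compact subgroup.

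\begin{lemma}\label{trivial}
If $K'\subset G'(\A_f)$ is compact and open, and $\xi$ is a finite dimensional continuous representation of $K'$, then
\[
\dim(\xi\otimes\Pi)^{K'}\le C\dim\xi\cdot\vol(G'(F)\backslash G'(\A)/K'),
\]
where the volume is taken with respect to a fixed Haar measure on $G'(\R)$.
\end{lemma}

\begin{proof}
The group $K'$ stabilises a lattice in $V'$. We may replace it by the subgroup acting trivially on this lattice modulo $3$, which has bounded index. Then $Y=G'(F)\backslash G'(\A)/K'K'_\infty$ is a finite union of quotients of a fixed symmetric space by neat arithmetic groups $\Gamma'$. Cuspidal cohomology injects into cohomology \cite{Bo}, so $\dim(\xi\otimes\Pi)^{K'}$ is at most the dimension of the cohomology of $Y$ in the local system $\xi\otimes M$. It therefore suffices to show that
\[
\dim H^*(\Gamma',\mathcal F)\le C\dim\mathcal F\cdot\vol(\Gamma'\backslash G'(\R))
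\]
for every finite dimensional representation $\mathcal F$ of $\Gamma'$.

If $\Gamma'$ is irreducible, the corresponding manifold is homotopy equivalent to a complex whose number of simplices is at most $C$ times the volume. For noncompact quotients this is \cite[Theorem 1.5]{Ge}. For compact quotients it follows by taking the nerve of a cover by small balls. Indeed, the elements of $\Gamma'$ have integral characteristic polynomials of bounded degree, so the injectivity radius is bounded below. Reducible lattices occur only for $G'=O(4)$. There we apply the bound to the intersection of $\Gamma'$ with one factor and its projection to the other, and use the Hochschild--Serre spectral sequence.
\end{proof}

\begin{lemma}\label{volume}
Let $S\supset S_0$ be a finite set of finite places, and put $R=\prod_{v\in S}q_v$. Suppose that $V'$ has a self dual lattice at the finite places outside $S$, and let $K'^S=\prod_{v\notin S}K'_v$. For every compact open $K'_S\subset G'(F_S)$,
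\[
\vol(G'(F)\backslash G'(\A)/K'_SK'^S)\ll_\epsilon R^\epsilon/\vol(K'_S).
\]
\end{lemma}

\begin{proof}
Choose a global basis of $V'$, with Gram matrix $A_0$. The measure (\ref{haar}) is the measure attached to an $F$-rational invariant top form on $G'$, multiplied by a fixed power of $|\Delta(A_0)|_v$ and by a constant independent of $V'$ which is $1$ at good places. By the product formula, these measures may be used to compute Tamagawa volumes.

The Tamagawa number of $G'^\circ$ is at most $2$. For $v\notin S$, the volume of $K'_v\cap G'^\circ$ is $q_v^{-\dim G'}|G'^\circ(\mathbb F_{q_v})|$. The product of the inverses of these volumes is a product of boundedly many values $L^S(j,\chi)$ with $j\ge1$. Here $\chi$ is trivial or quadratic, is unramified outside $S$, and is nontrivial if $j=1$. This product is $\ll_\epsilon R^\epsilon$. Passing from $G'^\circ$ to $G'$ costs a factor $O(2^{|S|})$, which is also $\ll_\epsilon R^\epsilon$.
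\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $S$ be the union of $S_0$ and the set of places dividing $R(K)$, so that $K=K_S\times\prod_{v\notin S}K_v(1)$. By Lemma \ref{good}, a space $V'$ can contribute only if it has a self dual lattice outside $S$. Its discriminant and local invariants then have at most $C^{|S|}$ possible values, so there are at most $C^{|S|}$ such spaces. By Lemma \ref{good} again, the contribution of one of them to $m_\theta(\pi,K)$ is at most
\[
\dim\big(\omega_S^{K_S}\otimes\Pi^{K'^S}\big)_{G'(F_S)}.
\]
We use the notation of the local new vectors also for products over $v\in S$. By (\ref{span}), $\omega_S^{K_S}$ is a quotient of the sum, over $N\in G'(F_S)\backslash\NN_S$, of the representations compactly induced from $K'_N$ acting on $(\omega_N^{\rm new})^{K_S}$. Frobenius reciprocity and Lemmas \ref{trivial} and \ref{volume} bound the contribution by
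\[
\sum_N\dim\big((\omega_N^{\rm new})^{K_S}\otimes\Pi\big)^{K'_NK'^S}\ll_\epsilon R(K)^\epsilon\sum_N\frac{\dim(\omega_N^{\rm new})^{K_S}}{\vol(K'_N)}.
\]

Proposition \ref{local} says that a certain linear map from $L^p(K_v(1))$ to a Hilbert space has bounded norm. As $p\le2$, Minkowski's integral inequality shows that the tensor product of these maps over $v\in S$ has norm at most the product of their norms. We apply it to $f=1_{K_S}/\vol(K_S)$, for which
\[
\|P_N\omega(f)\|_{\rm HS}^2=\dim(\omega_N^{\rm new})^{K_S},\qquad\|f\|_p^2=[K(1):K]^\alpha.
\]
Since $C^{|S|}\ll_\epsilon R(K)^\epsilon$, this proves (\ref{main1}).

For (\ref{main2}), let $S^+$ be the set of good places at which $K$ does not contain $K_v^+$. We claim that
\begin{equation}\label{level}
\prod_{v\in S^+}q_v\le[K^+:K\cap K^+]^4.
\end{equation}
Consider the permutation representation of $K^+$ on $K^+/(K\cap K^+)$. For $v\in S^+$ the normal subgroup $K_v^+$ fixes no coset, so its invariants have at most half the total dimension. Average over the irreducible constituents, weighted by dimension. We find a constituent which is nontrivial on $K_v^+$ for a set of places carrying at least half of $\sum_{v\in S^+}\log q_v$. This constituent is a tensor product over $v$. A nontrivial representation of $K_v^+$ has dimension at least $(q_v-1)/2\ge q_v^{1/2}$, because this is true of $SL_2(\OO_v)$ and $K_v^+$ is generated by images of that group. The claim follows.

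Now let $K^\sharp=K\prod_{v\notin S_0\cup S^+}K_v(1)$. Lemma \ref{good} gives $m_\theta(\pi,K)=m_\theta(\pi,K^\sharp)$, while (\ref{level}) gives $R(K^\sharp)\ll[K(1):K]^4$. Applying (\ref{main1}) to $K^\sharp$ proves (\ref{main2}). \qed

\subsection{Proof of the Corollaries}

In Corollary \ref{siegel}, the congruence subgroup property and strong approximation identify $\Gamma\backslash Sp_{2g}(\R)$ with $G(\Q)\backslash G(\A)/K$, where $K$ has the same index as $\Gamma$. By \cite{H2,Li}, every copy of $\pi$ in the discrete spectrum lies in $L^2_\theta$. The corollary is then (\ref{main2}) with $n=2g$.

For Corollary \ref{hyp}, take $n=d+1$ and $n'=2i$, so that $\alpha=2i/d$. Write $\Gamma=\Gamma(1)\cap K$, and put $I=[K^+:K\cap K^+]$. Strong approximation for $\mathrm{Spin}(V)$ gives $I\le[\Gamma(1):\Gamma]$. Let $S=S_0\cup S^+$, and define
\[
K^*=(K\cap K^+)_S\times\prod_{v\notin S}K_v(1).
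\]
The indices $[K_v(1):K_v^+]$ are bounded, so (\ref{level}) gives $[K(1):K^*]\le C^{|S|}I\ll_\epsilon I^{1+\epsilon}$.

A harmonic $i$-form for $\Gamma$ extends by zero to the adelic quotient of $SO(V)$ of level $K$, and is determined by its pullback to $\mathrm{Spin}(V)(\A)$. By \cite[Theorem 8.10]{BMM}, when $i<d/3$ the automorphic representations which contribute are twists by characters of restrictions of cuspidal theta lifts from $Sp_{2i}$. These characters are trivial on $\mathrm{Spin}(V)(\A)$. The pullback of our form is therefore the pullback of a form built from $L^2_\theta$. After averaging we may assume the latter to be fixed by $K\cap K^+$, and it is then fixed by $K^*$ by Lemma \ref{good}. Thus $\dim H^i(\Gamma,\C)\ll\sum_\pi m_\theta(\pi,K^*)$, where $\pi$ runs over finitely many cohomological representations. The corollary follows from (\ref{main2}). \qed

\section{Almost Orthogonality of New Vectors}\label{new}

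From now on all objects are local at a finite place $v$, and we write $q=q_v$. In this section we deduce Proposition \ref{local} from the following restriction theorem, which is proved in section \ref{restriction}.

\begin{prop}\label{ST}
For all $\varphi\in\Ss(\HH_r)$ we have $\int|\widehat\varphi|^2\,d\nu\le C\|\varphi\|_p^2$.
\end{prop}

\subsection{Neighbouring Lattices}

Call $N,N'\in\NN$ \emph{neighbours} if
\[
N'\cap N^\vee=N\cap N'^\vee=N\cap N'.
\]
In that case $N/(N\cap N')$ and $N'/(N\cap N')$ are in perfect duality, and we denote their common order by $t(N,N')$. The lattice $N+(N'\cap N^\vee)$ always belongs to $\NN$, so any two maximal members of $\NN$ are neighbours.

\begin{lemma}\label{orth}
For every $N\in\NN$ we have
\[
\sum_{N'\text{ a neighbour of }N}t(N,N')^{-n}\le C,\qquad\sum_{N'\in\NN}\|P_NP_{N'}\|^2\le C.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite $\OO_E$-module with at most $n'$ generators. We count the neighbours with $N'/(N\cap N')\simeq\Lambda$. The lattice $M=N+N'$ satisfies $M/N\simeq\Lambda$, so there are at most $|\Lambda|^{n'}/|\Aut\Lambda|$ choices for it. It determines $N_0=N\cap N'=N\cap M^\vee$. The module $N'/N_0$ is a complement to $N/N_0$ in $M/N_0$, and $N/N_0$ is isomorphic to the conjugate module $\overline\Lambda$. There are thus at most $|\Hom(\Lambda,\overline\Lambda)|$ choices for $N'$ given $M$.

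We have $|\Hom(\Lambda,\overline\Lambda)|\le|\End\Lambda|$. This is an equality if $E$ is a field. If $E=F\times F$ it follows by Cauchy--Schwarz, since $\log_q|\Hom(\Lambda_1,\Lambda_2)|$ is the scalar product of the transposed partitions of $\Lambda_1$ and $\Lambda_2$. We also have $|\End\Lambda|\le4^{n'}|\Aut\Lambda|$, as one sees by reducing modulo the radical. As $n>n'$, the first sum is at most
\[
4^{n'}\sum_\Lambda|\Lambda|^{n'-n}\le4^{n'}\prod_{i=1}^{n'}(1-q^{-i})^{-2}\le C.
\]

For the second sum, observe that $\rho(L\otimes(N'\cap N^\vee))$ commutes with $Q_N$. The image of $Q_NQ_{N'}$ therefore lies in $\omega_{N+(N'\cap N^\vee)}$. Hence $P_NP_{N'}=P_NQ_NQ_{N'}P_{N'}$ vanishes unless $N'\cap N^\vee\subset N$. Taking adjoints, we see that it vanishes unless $N$ and $N'$ are neighbours.

Next, $Q_{N'}$ is the average of $\rho(w)$ over $L\otimes N'$, and $Q_N\rho(w)Q_N=0$ unless $\psi(\langle w,L\otimes N\rangle)=1$. This last condition forces $w\in L\otimes c^{-1}N^\vee$, where $c\in\OO_F$ depends only on $v$ and is $1$ at good places. For neighbours we obtain
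\[
\|P_NP_{N'}\|^2\le\|Q_NQ_{N'}Q_N\|\le[N':N'\cap c^{-1}N^\vee]^{-n}\le Ct(N,N')^{-n}.\qedhere
\]
\end{proof}

\subsection{The Weyl Transform}

If $T$ is a finite rank operator in $\omega\otimes\overline\omega$, then $a_T(w)=\tr(T\rho(-w))$ lies in $\Ss(W)$, and $\tr(T_1T_2^*)=\int_Wa_{T_1}\overline{a_{T_2}}$. If $g\in G$ and $g-1$ is invertible, put $Y_g=(g+1)(g-1)^{-1}$, which lies in the Lie algebra $\mathfrak g$. Then
\begin{equation}\label{char}
\tr(\omega(g)T^*)=\Theta(g)\int_W\psi(\tfrac14\langle Y_gw,w\rangle)\,\overline{a_T(w)}\,dw,\qquad|\Theta(g)|=|\det\nolimits_W(g-1)|^{-1/2}.
\end{equation}
Here $\Theta$ is the character of the Weil representation, which is locally constant on this set \cite{H3,Th}. The shape of the integrand is forced by the relation $\omega(g)\rho(w)=\rho(gw)\omega(g)$.

At good places let $\Omega$ be the set of $g\in K_v(1)$ for which $\det(g-1)$ is a unit. At the other places let $\Omega$ be a small compact open neighbourhood of $-1$. Boundedly many left translates of $\Omega$ cover $K_v(1)$. Indeed, $G(F)$ is Zariski dense in $G$, so there are finitely many global points $g_i$ for which the functions $\det(g_i^{-1}g-1)$ have no common zero on $G$. After enlarging $S_0$, they have no common zero modulo any good place. At the remaining places we use compactness.

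The square root of the left hand side of Proposition \ref{local} is a seminorm in $f$ which is invariant under left translation. We may therefore assume that $f$ is supported in $\Omega$.

There is a fixed linear isomorphism $\mathfrak g\simeq\HH_r$ under which $\tfrac14\langle Yw,w\rangle$ becomes $\langle Y,\mu(w)\rangle$. At good places, $g\mapsto Y_g$ comes from an isomorphism between open subschemes of $G$ and $\mathfrak g$ over $\OO_F$. It thus carries the measure on $\Omega$ to a multiple of the additive measure, and the multiple is bounded above and below. Integrating (\ref{char}) against $f$, we obtain $\varphi\in\Ss(\HH_r)$ such that
\begin{equation}\label{symbol}
\tr(\omega(f)T^*)=\int_W\widehat\varphi(\mu(w))\,\overline{a_T(w)}\,dw,\qquad\|\varphi\|_p\le C\|f\|_p.
\end{equation}

\subsection{Proof of Proposition \ref{local}}

The operator $\omega(f)$ commutes with $G'$ and with every $P_N$. Put $T_N=P_N\omega(f)=P_NT_NP_N$ and $a_N=a_{T_N}$, so that $a_{hN}(w)=a_N(h^{-1}w)$. Let $\NN_0\subset\NN$ be a finite union of $G'$-orbits, and define
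\[
\Sigma=\sum_{N\in G'\backslash\NN_0}\frac{\|T_N\|_{\rm HS}^2}{\vol(K'_N)},\qquad u=\sum_{N\in\NN_0}a_N.
\]
The group $G'$ acts properly on the conull set of $w\in V'^n$ which span $V'$. The sum $u$ is locally finite on this set, and is $G'$-invariant.

We first check that
\begin{equation}\label{fubini}
\sum_{N'\in\NN_0}\int_W|a_N||a_{N'}|<\infty.
\end{equation}
Fix a maximal $N_1\in\NN$. Representatives of the finitely many orbits of functions $a_N$ are supported in $L\otimes cN_1$ for some scalar $c$. The volume of $L\otimes cN_1\cap L\otimes chN_1$ is a constant times $t(N_1,hN_1)^{-n}$. This is integrable over $G'$ by Lemma \ref{orth}, which proves (\ref{fubini}).

By (\ref{symbol}) we have $\|T_N\|_{\rm HS}^2=\int_W(\widehat\varphi\circ\mu)\,\overline{a_N}$. Summing over $N$ and folding the integral gives
\begin{equation}\label{fold}
\Sigma=\int_{G'\backslash W}(\widehat\varphi\circ\mu)\,\overline u.
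\end{equation}
In the other direction, (\ref{fubini}) allows us to unfold and obtain
\begin{align*}
\int_{G'\backslash W}|u|^2&=\sum_{N\in G'\backslash\NN_0}\frac1{\vol(K'_N)}\sum_{N'\in\NN_0}\tr(T_{N'}T_N^*)\\
&\le\sum_{N\in G'\backslash\NN_0}\frac1{\vol(K'_N)}\sum_{N'\in\NN_0}\|P_NP_{N'}\|^2\,\frac{\|T_N\|_{\rm HS}^2+\|T_{N'}\|_{\rm HS}^2}2.
\end{align*}
The last expression is a sum over $G'$-orbits of pairs $(N,N')$ with the weight $\vol(K'_N\cap K'_{N'})^{-1}$, which is symmetric in $N$ and $N'$. The two terms in the numerator therefore contribute equally, and Lemma \ref{orth} bounds the total by $C\Sigma$.

Applying Cauchy--Schwarz to (\ref{fold}), and then (\ref{quot}) and Proposition \ref{ST}, we find
\[
\Sigma\le C\int_{G'\backslash W}|\widehat\varphi\circ\mu|^2\le C\int|\widehat\varphi|^2d\nu\le C\|f\|_p^2.
\]
As $\NN_0$ was arbitrary, the proposition follows. \qed

\section{The Restriction Theorem}\label{restriction}

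It remains to prove Proposition \ref{ST}. We use the following case of Stein's interpolation theorem \cite{St}. Let $\Phi_z$ be a holomorphic family of distributions on $\HH_r$, periodic in the imaginary direction, and suppose that
\begin{equation}\label{ends}
\|\Phi_z\|_\infty\le C\quad(\Real z=\kappa),\qquad\|\widehat{\Phi_z}\|_\infty\le C\quad(\Real z=-s).
\end{equation}
The Fourier multiplier $\Phi_z$ then maps $L^2$ to $L^2$ on the first line and $L^1$ to $L^\infty$ on the second. Since $\alpha=s/(s+\kappa)$, it follows that
\begin{equation}\label{stein}
\big|\Phi_0(|\widehat\varphi|^2)\big|\le C\|\varphi\|_p^2.
\end{equation}

Our first construction of such a family proves the proposition at every place, and is uniform if $e\ne1$. A second construction gives the uniformity when $e=1$.

\subsection{A Decomposition by Pivots}

For $X\in\HH_m$, let $a_i$ be the ratio of the values of $\Delta$ on its upper left blocks of sizes $i$ and $i-1$. For $Y\in\HH_m$, let $y_i$ be the ratio of the values of $\Delta$ on the lower right blocks beginning in rows $i$ and $i+1$. We call these the pivots of $X$ and $Y$; they are defined almost everywhere. Write
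\[
X=\begin{pmatrix}a&x\\x^*&X'+a^{-1}x^*x\end{pmatrix},\qquad Y=\begin{pmatrix}y&b\\b^*&Y'\end{pmatrix},\qquad X',Y'\in\HH_{m-1}.
\]
Then $a=a_1$, the pivots of $X'$ are $a_2,\dots,a_m$, and $y_1=y-bY'^{-1}b^*$. Let $\gamma(a,Y')$ be the Weil index of the quadratic form $x\mapsto a\,xY'x^*$ on $B^{m-1}$.

\begin{lemma}\label{step}
Let $\phi\in C_c^\infty(F^\times)$. Let $\Psi$ be a bounded function on $\HH_{m-1}$ whose Fourier transform is a bounded function which vanishes where $|\Delta|$ is sufficiently small. Then the Fourier transform of $\phi(a)\Psi(X')$ is the function
\[
\widehat\Psi(Y')\,|\Delta(Y')|^{-e/2}\int_F\phi(a)\,|a|^{e(m-1)/2}\gamma(a,Y')\,\psi(ay_1)\,da.
\]
\end{lemma}

\begin{proof}
The transform in the lower right block is $\phi(a)\widehat\Psi(Y')\psi(a^{-1}xY'x^*)$. The map $x\mapsto a^{-1}xY'$ has modulus $|a|^{-e(m-1)}|\Delta(Y')|^e$. By Weil's formula \cite{We}, the transform of $\psi(a^{-1}xY'x^*)$ in $x$ is therefore
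\[
\gamma(a,Y')\,|a|^{e(m-1)/2}|\Delta(Y')|^{-e/2}\psi(-a\,bY'^{-1}b^*).
\]
It remains to transform in $a$. The hypotheses make the function at each stage bounded, so these partial transforms are valid as transforms of distributions.
\end{proof}

Let $\varpi$ be a uniformiser of $F$. Put $l=1$ if $v$ is good and $e\ne1$, and $l=2$ otherwise. Then
\[
\gamma(\varpi^la,Y')=\varsigma\,\gamma(a,Y'),
\]
where the sign $\varsigma$ depends only on the size of $Y'$. Indeed, $\varsigma=1$ if $l=2$ or $B$ is split, and $\varsigma=(-1)^{m-1}$ if $l=1$ and $B$ is the unramified quadratic field. Given $u\ge1/2$ and $j\in\Z$, define
\[
\phi_j=\frac{1_{|a|=q^j}-\varsigma q^{-lu}\,1_{|a|=q^{j+l}}}{1-\varsigma q^{-lu}},\qquad I_j(y)=\int_F\phi_j(a)\,|a|^{u-1}\gamma(a,Y')\,\psi(ay)\,da.
\]
We have $|\phi_j|\le C$ and $\sum_j\phi_j=1$, and the coefficient has been chosen so that $I_j(0)=0$. The integrand defining $I_j(0)$ is supported in $|a|\le q^{j+l}$, and is invariant under multiplication of $a$ by square units. Consequently
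\begin{equation}\label{I}
|I_j(y)|\le Cq^{ju},\qquad I_j(y)=0\ \text{ unless }\ C^{-1}q^{-j}\le|y|\le Cq^{1-j}.
\end{equation}
Here, and in the rest of this subsection, $C$ may depend on $v$ when $l=2$. When $l=1$ the support condition holds with $C=1$.

For $1\le i\le r$ we define $\phi_j^{(i)}$ and $I_j^{(i)}$ using the following data:
\[
\begin{array}{lll}
u_i=e(r'-i+1)/2, & Y'\text{ of size }r-i, & \text{if }i\le r',\\[2pt]
u_i=1+e(i-r'-1)/2, & Y'\text{ of size }i-r'-1, & \text{if }i>r'.
\end{array}
\]
For $\mathbf j\in\Z^r$, write $\Sigma\mathbf j=j_1+\dots+j_r$. Define $\Psi_{\mathbf j}$ on $\HH_{r-r'}$ through its Fourier transform, and then $\Phi_{\mathbf j}$ on $\HH_r$, by
\[
\widehat{\Psi_{\mathbf j}}=\prod_{i>r'}\phi^{(i)}_{-j_i}(y_i),\qquad\Phi_{\mathbf j}(X)=\Psi_{\mathbf j}(Z)\prod_{i\le r'}\phi^{(i)}_{j_i}(a_i)\,|a_i|^{-\kappa}.
\]
Here $Z$ is as in section \ref{measures}, and we number the rows of $\HH_{r-r'}$ from $r'+1$ to $r$.

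We compute $\Psi_{\mathbf j}$ by applying Lemma \ref{step} $r-r'$ times, with the roles of $X$ and $Y$ exchanged and the order of the rows reversed. We then compute $\widehat{\Phi_{\mathbf j}}$ by applying it $r'$ times. At each stage the hypothesis of the lemma holds by (\ref{I}). The result is
\begin{align*}
|\Psi_{\mathbf j}(Z)|&=\prod_{i>r'}|a_i|^{u_i-\kappa}\,\big|I^{(i)}_{-j_i}(a_i)\big|,\\
|\widehat{\Phi_{\mathbf j}}(Y)|&=\prod_{i\le r'}|y_i|^{u_i-s}\,\big|I^{(i)}_{j_i}(y_i)\big|\prod_{i>r'}|y_i|^{-s}\,\big|\phi^{(i)}_{-j_i}(y_i)\big|,
\end{align*}
where the Weil index in each $I^{(i)}$ is evaluated at the appropriate block of $Z$ or $Y$. All the displayed powers of $|a_i|$ and $|y_i|$ have nonpositive exponent. It follows from (\ref{I}) that
\[
|\Phi_{\mathbf j}|\le Cq^{-\kappa\Sigma\mathbf j},\qquad|\widehat{\Phi_{\mathbf j}}|\le Cq^{s\Sigma\mathbf j}.
\]
It follows too that at almost every point, at most $C$ of the functions $\Phi_{\mathbf j}$ are nonzero, and likewise for the $\widehat{\Phi_{\mathbf j}}$. For any finite set $J\subset\Z^r$, the family $\sum_{\mathbf j\in J}q^{z\Sigma\mathbf j}\Phi_{\mathbf j}$ therefore satisfies (\ref{ends}). By (\ref{stein}),
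\begin{equation}\label{finite}
\Big|\sum_{\mathbf j\in J}\int\Phi_{\mathbf j}\,|\widehat\varphi|^2\Big|\le C\|\varphi\|_p^2.
\end{equation}

We take $J$ to be a box, and first let the indices $j_i$ with $i>r'$ exhaust $\Z$. The partial sums of $\widehat{\Psi_{\mathbf j}}$ tend to $1$ boundedly almost everywhere, so those of $\Psi_{\mathbf j}$ tend to the delta distribution at $Z=0$. We next sum over all $j_i\ge-k$ for $i\le r'$. Only finitely many of these terms are nonzero, because on the support of $\widehat\varphi$ a lower bound for the earlier pivots gives an upper bound for the next one. Thus (\ref{finite}) becomes
\[
\int|\widehat\varphi|^2\prod_{i\le r'}\Big(\sum_{j\ge-k}\phi_j^{(i)}(a_i)\Big)\,d\nu\le C\|\varphi\|_p^2.
\]
The product is nonnegative and tends to $1$ as $k\to\infty$, so Fatou's lemma gives Proposition \ref{ST}. The constant is uniform if $e\ne1$. In every case we have shown that $\nu$ is locally finite on $\HH_r$.

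\subsection{Symmetric Matrices at Good Places}

Suppose finally that $e=1$ and $v$ is good. For even $m$, put
\[
\beta_m(z)=(1-q^{-z-1})\prod_{i=1}^{m/2}(1-q^{-2z-2i-1}),\qquad\mathcal R_m(z)=\beta_m(z)\,|\det|^z.
\]
We use two known facts about this family of distributions on $\HH_m$. First, it extends to an entire function of $z$. This is the holomorphy of the normalised intertwining operator for the Siegel parabolic \cite{KR1}. Second, Sweet's local functional equation \cite{Ik,LR} states that its Fourier transform is
\begin{equation}\label{sweet}
\frac{\gamma(z+\frac m2+1,\chi_Y,\psi)}{\gamma(\frac12,\chi_Y,\psi)}\,(1-q^z)\prod_{i=1}^{m/2}(1-q^{2z+2i})\cdot|\det Y|^{-z-(m+1)/2}.
\end{equation}
Here $\chi_Y$ is the quadratic character attached to $(-1)^{m/2}\det Y$, and $\gamma(\,\cdot\,,\chi_Y,\psi)$ is Tate's gamma factor.

On the line $\Real z=-(m+1)/2$ both gamma factors have absolute value $1$, so (\ref{sweet}) is a function bounded by $C$. At the real point of this line it is constant. Hence $\mathcal R_m(-(m+1)/2)=c_m\delta$ with $c_m\ge C^{-1}$.

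We have $s+\kappa=(n+1)/2$, so the family $\Phi_z=\mathcal R_n(z-\kappa)$ satisfies (\ref{ends}). It remains to show that $\Phi_0=c\nu$ with $c\ge C^{-1}$. Put $k=n-n'$, which is even, so that $\kappa=(k+1)/2$. On the open set where $\det A\ne0$ we have $\det X=\det A\det Z$. There
\[
\Phi_0=\frac{\beta_n}{\beta_k}(-\kappa)\,|\det A|^{-\kappa}\,dA\,dD\otimes\mathcal R_k(-\kappa)=c\nu,\qquad c=c_k\prod_{k/2<i\le n/2}(1-q^{k-2i})\ge C^{-1}.
\]

Both $\Phi_0$ and $\nu$ transform under $X\mapsto{}^tgXg$ by the character $|\det g|^{n'}$ of $GL_n(F)$. For $\nu$ this follows from (\ref{quot}), summed over all $V'$. The translates of the set $\det A\neq0$ cover the matrices of rank at least $n'$, so $\Phi_0-c\nu$ is supported on matrices of smaller rank. Suppose it is nonzero, and let $n''<n'$ be the largest rank in its support. It then restricts to a nonzero relatively invariant distribution on an orbit of rank $n''$. By (\ref{quot}) with $n''$ in place of $n'$, this orbit also carries a relatively invariant measure with character $|\det g|^{n''}$. The two characters must agree on the stabiliser of a point. But that stabiliser contains $GL_{n-n''}(F)$, which is a contradiction.

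Thus $\Phi_0=c\nu$, and (\ref{stein}) completes the proof of Proposition \ref{ST}, and with it that of Theorem \ref{main}. \qed

\end{document}
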